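\documentclass[11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Sn}{\mathbb S^n}
\newcommand{\Sd}{\mathbb S^2}
\newcommand{\norm}[1]{\Vert#1\Vert}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[The first positive Neumann eigenvalue of large domains]{On the isoperimetric problem for the first positive Neumann eigenvalue of large domains in spheres and projective spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a domain of $\Sn$ which has barycenter at the origin and fills a fraction $v$ of the sphere has first positive Neumann eigenvalue less than $n(n-1)/(n-v)$. The constant is optimal for every $n$ and $v$, and the result extends to all compact rank one symmetric spaces. In projective spaces of dimension at least three, other than spheres, no assumption on the barycenter is needed when the volume is large. There the isoperimetric problem is solved exactly, and it has no optimal domain. For arbitrary domains of the sphere we find the supremum up to an error of exact order $(1-v)^2$, and we show that on $\Sd$ domains with a bounded number of holes cease to be optimal as $v\to1$.
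\end{abstract}

\maketitle

\section{Introduction}

How large can the first positive Neumann eigenvalue of a spherical domain be, if the topology is free and the volume is too large for caps to be optimal? We give a sharp answer for domains with barycenter at the origin and, in projective spaces, for all domains of large volume.

Let $M$ be a compact rank one symmetric space of dimension $n\geq2$, that is, a sphere or a projective space. Volumes are normalized so that $|M|=1$, and $\lambda_1$ is the first positive eigenvalue of $M$. For an open set $\Omega\subset M$ let
$$
\mu_2(\Omega)=\inf\Big\{\frac{\int_\Omega|du|^2}{\int_\Omega u^2}:\ 0\ne u\in H^1(\Omega),\ \int_\Omega u=0\Big\}.
$$
We call $\Omega$ \emph{balanced} if every eigenfunction of $M$ associated with $\lambda_1$ has zero integral over $\Omega$. On the unit sphere $\lambda_1=n$ and the condition reads $\int_\Omega x=0$; it holds, for instance, if $\Omega=-\Omega$. For $0<v<1$ set
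$$
\Lambda(v)=\frac{n-1}{n-v}\,\lambda_1,\qquad \mathcal M(v)=\sup\{\mu_2(\Omega):\ \Omega\subset M\text{ open},\ |\Omega|=v\}.
$$

\begin{thm}\label{main}
Let $0<v<1$. Every balanced open set $\Omega\subset M$ of volume $v$ satisfies
\begin{equation}\label{mainineq}
\mu_2(\Omega)<\Lambda(v).
\end{equation}
The constant is optimal: $\Lambda(v)$ is the supremum of $\mu_2$ over smooth balanced domains of volume $v$. If $M=\Sn$, it is also the supremum over the centrally symmetric ones.
\end{thm}

\begin{thm}\label{projective}
Let $M$ be $\mathbb{RP}^n$ with $n\geq3$, $\mathbb{CP}^m$ or $\mathbb{HP}^m$ with $m\geq2$, or the Cayley plane. There is $v_M<1$ such that \eqref{mainineq} holds for \emph{every} open set of volume $v\in(v_M,1)$. For these volumes $\mathcal M(v)=\Lambda(v)$, and no open set attains the supremum.
\end{thm}

{\bf History of the problem.} In Euclidean space the ball maximizes $\mu_2$ at fixed volume, by Szeg\H o \cite{Sz} for simply connected plane domains and by Weinberger \cite{We} in general. On the sphere one compares $\Omega$ with the cap $\Omega^\star$ of the same volume and asks whether
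\begin{equation}\label{szego}
\mu_2(\Omega)\leq\mu_2(\Omega^\star).
\end{equation}
Ashbaugh and Benguria \cite{AB} proved \eqref{szego} inside a hemisphere, and Bucur, Martinet and Nahon \cite{BMN} weakened this inclusion. Aithal and Santhanam \cite{AS} treated domains contained in a small ball of a rank one symmetric space. For simply connected domains of $\Sd$, \eqref{szego} is due to Bandle \cite{Ba} for $v\leq1/2$, to Langford and Laugesen \cite{LL} for $v\leq 16/17$, and to Provenzano and Savo \cite{PS} for all $v$. Harmonic mean versions of the last result are in \cite{CY,HLWZ}.

\smallskip

For large domains with holes \eqref{szego} is false. This was seen numerically by Martinet \cite{Ma}, and proved by Bucur, Laugesen, Martinet and Nahon \cite{BLMN} for $v$ above roughly $0.81$. Provenzano and Savo \cite{PS} found that even equatorial bands violate \eqref{szego} when $v$ is close to $1$, and Hu, Liu, Wu and Zou \cite{HLWZ} gave counterexamples in every dimension $n\geq3$. These works show that caps can be beaten, but they do not say what the right bound is. We know of no earlier sharp inequality in this range for domains of arbitrary topology. The existence of maximizers for Neumann eigenvalues is itself a long-standing question (see \cite{BMO}), and Theorem \ref{projective} seems to be the first case in which $\mu_2$ is shown to have none on a closed manifold, under a volume constraint alone.

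\smallskip

Equatorial bands are balanced. In that class Theorem \ref{main} tells exactly when \eqref{szego} holds.

\begin{cor}\label{threshold}
There is $v_0\in(\frac12,\frac34)$ such that \eqref{szego} holds for all balanced domains of $\Sd$ of area $v$ if and only if $v\leq v_0$. It is the unique solution of $\mu_2(\Omega^\star)=2/(2-v)$. For every $v>v_0$ there are smooth, centrally symmetric counterexamples.
\end{cor}

Numerically $v_0\approx0.74$. For unbalanced domains of the sphere, $\Lambda$ is still the right value to first order in $1-v$, though not to second order.

\begin{thm}\label{sphere}
Let $M=\Sn$. There are positive constants $c,C,\eps_0$, depending only on $n$, such that the following holds for $0<\eps<\eps_0$.
\begin{enumerate}[i)]
\item $c\,\eps^2\leq\mathcal M(1-\eps)-\Lambda(1-\eps)\leq C\eps^2$.
\item If $n=2$ and $\Omega$ is a smooth domain of area $1-\eps$ with $N$ boundary components, then
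$$
\mu_2(\Omega)\leq\Lambda(1-\eps)+C\eps^2-\frac{\eps^2|\log\eps|}{32N}.
$$
\end{enumerate}
\end{thm}

Hence a maximizer on $\Sd$, if there is one, has at least a constant times $|\log\eps|$ holes. Theorem 1.2 of \cite{PS} says that one hole is too few when $\eps$ is small; the same is true of any fixed number.

\subsection{Sketch of the proof of Theorem \ref{main}}
Let $X$ be the map formed by the first eigenfunctions of $M$; on the sphere $X(x)=x$. Let $K=M\setminus\Omega$ and $f=\mathbf 1_K-|K|$.

\smallskip

{\it Step 1.} We test with the components of $X+Z$, where $Z$ is a correction. After completing two squares, one on $K$ and one on $\Omega$, what remains is a quadratic functional of $Z$ on the whole of $M$, in which the domain appears only through $f$.

\smallskip

{\it Step 2.} We minimize this functional. The minimum is a quadratic form in $f$, diagonal in the eigenspaces of $M$. Its coefficients can be computed, and are negative from the second eigenspace on. A balanced set has no component in the first one, and \eqref{mainineq} follows.

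\smallskip

{\it Step 3.} To approach equality we fill $M$ with small disjoint balls and remove from each a concentric ball of relative volume $1-v$.

\subsection{Final remarks}
The factor $(n-1)/(n-v)$, the coated balls of Step 3, and the idea of correcting a test function by a potential of $\mathbf 1_K$ come from the theory of composite media of Hashin and Shtrikman \cite{HS}; see also \cite{Si}. Their bound concerns the limit of infinitely fine microstructure. What we prove is that on $M$, at any finite scale, curvature and mass together produce an error of the right sign. The proof uses $\mathbf 1_K^2=\mathbf 1_K$ in an essential way. Indeed \eqref{mainineq} is false for the densities of \cite{BMN,BMO}, since a constant density has eigenvalue $\lambda_1$.

\smallskip

We do not solve the unrestricted problem on the sphere. Theorem \ref{sphere} does not give the exact value of $\mathcal M(v)$, and does not decide whether it is attained. We have not computed $v_M$, and Theorem \ref{projective} does not cover $\mathbb{RP}^2$.

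\smallskip

{\bf Organization of the paper.} Section \ref{sec_pre} recalls the spectrum of $M$, and Section \ref{sec_corr} defines the correction. In Section \ref{sec_main} we derive Theorem \ref{main} from Theorems \ref{identity}, \ref{sign} and \ref{holes}, which are proved in Sections \ref{sec_id}, \ref{sec_sign} and \ref{sec_holes}. Theorems \ref{projective} and \ref{sphere} are proved in Sections \ref{sec_proj} and \ref{sec_sphere}. The Appendix contains a computation on caps, which gives Corollary \ref{threshold}, and a lemma on long holes.

\section{Preliminaries: eigenfunctions of $M$ and their products}\label{sec_pre}

We take $\Delta\geq0$ and scale the metric so that closed geodesics have length $2\pi$. Integrals without a specified set are over $M$, and $\norm{\cdot}$ is the norm of $L^2(M)$. The letter $C$ denotes constants depending only on $M$. Put $d=n$ if $M=\Sn$, and otherwise let $d=1,2,4,8$ be the real dimension of the underlying division algebra. Set
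$$
\ell=\frac{n+d}2,\qquad \alpha=\frac{2\ell}n=1+\frac dn\in(1,2].
$$
Note that $\alpha=2$ only for spheres. We use three classical facts (see \cite{Be,He}).
\begin{enumerate}[a)]
\item The distinct eigenvalues of $M$ are $\lambda_j=j(j+\ell-1)$, $j\geq0$. Thus $\lambda_1=\ell$. We write $E_j$ for the eigenspaces and $\Pi_j$ for the orthogonal projections onto them.
\item An orthonormal basis of $E_1$, divided by $\sqrt D$ where $D=\dim E_1$, defines a map $X:M\to\R^D$ such that $|X|=1$ and $|dX(\xi)|^2=\frac{\lambda_1}n|\xi|^2$ for all tangent vectors $\xi$.
\item The kernel $P_j(x,y)$ of $\Pi_j$ is a polynomial of degree exactly $j$ in $X(x)\cdot X(y)$ (a Jacobi polynomial, up to an affine change of variable).
\end{enumerate}
For $f$ of mean zero we write $f_j=\Pi_jf$ and $\norm f_{-1}^2=\sum_{j\geq1}\norm{f_j}^2/\lambda_j$.

\begin{lem}\label{products}
There are numbers $w_{ij}\geq0$, vanishing for $|i-j|>1$, such that
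\begin{equation}\label{orth}
\int\Pi_i(fX)\cdot\Pi_i(gX)=w_{ij}\int fg\qquad\text{for all }f\in E_j,\ g\in L^2(M).
\end{equation}
They satisfy
\begin{equation}\label{moments}
\sum_iw_{ij}=1,\qquad\sum_iw_{ij}\lambda_i=\lambda_j+\lambda_1,\qquad\sum_iw_{ij}\lambda_i^2=(\lambda_j+\lambda_1)^2+2\alpha\lambda_j.
\end{equation}
In particular $w_{11}=(4-2\alpha)/(\ell+2)$.
\end{lem}

\begin{proof}
The left-hand side of \eqref{orth} is $\iint f(x)g(y)P_i(x,y)\,X(x)\cdot X(y)$. The $P_j$ are orthogonal polynomials, so they obey a three-term recurrence $P_i\,X(x)\cdot X(y)=\sum_{|j-i|\leq1}w_{ij}P_j$. This gives \eqref{orth}, and $g=f$ shows that $w_{ij}\geq0$. For $f\in E_j$,
\begin{equation}\label{leibniz}
\Delta(fX)=(\lambda_j+\lambda_1)fX-2\,dX(\nabla f).
\end{equation}
The two terms on the right are pointwise orthogonal because $|X|=1$. Moreover $\norm{fX}=\norm f$ and $4\norm{dX(\nabla f)}^2=2\alpha\lambda_j\norm f^2$. This proves \eqref{moments}. For $j=1$ we have $\lambda_2=2\ell+2$, and \eqref{moments} gives $w_{11}\ell(\ell+2)=\sum_iw_{i1}\lambda_i(\lambda_2-\lambda_i)=\ell(4-2\alpha)$.
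\end{proof}

\section{The correction associated with a function}\label{sec_corr}

For $f\in L^2(M)$ and $Z\in H^1(M,\R^D)$ define
$$
L(f,Z)=\int f\Big(dZ\cdot dX-\frac{n-1}n\lambda_1\,Z\cdot X\Big).
$$
If $f\in E_j$, an integration by parts and \eqref{leibniz} give
\begin{equation}\label{Lj}
L(f,Z)=\frac12\int(\Delta-A_j)(fX)\cdot Z,\qquad A_j=\lambda_j+\lambda_1-\alpha.
\end{equation}
Let now $f\perp E_0+E_1$. Then $L(f,\cdot)$ vanishes on constants. So there is a unique $W_f\in H^1(M,\R^D)$ of mean zero with
\begin{equation}\label{defW}
\int dW_f\cdot dZ=L(f,Z)\qquad\text{for all }Z,
\end{equation}
and $\norm{dW_f}\leq C\norm f$. For $j\geq2$ set
$$
\gamma_j=\sum_{|i-j|\leq1}w_{ij}\frac{(\lambda_i-A_j)^2}{4\lambda_i}.
$$

\begin{lem}\label{corrector}
Let $f\perp E_0+E_1$.
\begin{enumerate}[i)]
\item $\norm{dW_f}^2=\sum_{j\geq2}\gamma_j\norm{f_j}^2$ and $\norm{W_f}^2\leq C\norm f_{-1}^2$.
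\item Let $g\in E_1$ and $Y=\Pi_1(gX)$. Then $\int W_f\cdot Y$, $\int dW_f\cdot dY$, $L(f,Y)$ and $L(g,W_f)$ all vanish, while
$$
\norm Y^2=w_{11}\norm g^2,\qquad L(g,Y)=-\frac{(n-2)\alpha}4\norm Y^2.
$$
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{Lj},
$$
W_f=\sum_{j\geq2}\ \sum_{|i-j|\leq1}\frac{\lambda_i-A_j}{2\lambda_i}\,\Pi_i(f_jX).
$$
By \eqref{orth}, the functions $\Pi_i(f_jX)$ and $\Pi_i(gX)$ are mutually orthogonal. This gives the formula for $\norm{dW_f}^2$, which shows that $\gamma_j\leq C$. It also gives $\norm{W_f}^2\leq\sum_j\gamma_j\norm{f_j}^2/\lambda_{j-1}\leq C\norm f_{-1}^2$, and the vanishing statements in $ii)$. Finally, $L(g,Y)=\frac12(\lambda_1-A_1)\norm Y^2$ by \eqref{Lj}, and $\lambda_1-A_1=\alpha-\frac n2\alpha$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec_main}

From now on $\Omega$ is an open set of volume $v\in(0,1)$, and
$$
K=M\setminus\Omega,\qquad\eps=1-v,\qquad f=\mathbf 1_K-\eps,\qquad\beta=\frac n{n-v},\qquad\Lambda=\Lambda(v).
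$$
Note that $1\leq\beta\leq2$, that $f\neq0$ has mean zero, and that $\Omega$ is balanced exactly when $f_1=0$. For $U\in H^1(\Omega,\R^D)$ let $\overline U$ be its mean value on $\Omega$. Summing over the components of $U$ we have
\begin{equation}\label{test}
\big(\mu_2(\Omega)-\Lambda\big)\int_\Omega|U-\overline U|^2\leq Q(U)\doteq\int_\Omega\big(|dU|^2-\Lambda|U|^2\big)+\Lambda v|\overline U|^2.
\end{equation}
In particular, $Q(U)<0$ implies $\mu_2(\Omega)<\Lambda$.

\medskip

The proof rests on three results. The first is an identity.

\begin{thm}\label{identity}
Let $Z\in H^1(M,\R^D)$ and $U=X+Z$. Then
\begin{multline*}
\int_\Omega\big(|dU|^2-\Lambda|U|^2\big)=\frac{\lambda_1}n\beta^2\norm f^2+\norm{dZ}^2-2\beta L(f,Z)\\
-\int_K|dZ-(\beta-1)dX|^2-\Lambda\int_\Omega|Z|^2.
\end{multline*}
\end{thm}

The second says that the correction gains strictly more than the first term of this identity costs.

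\begin{thm}\label{sign}
For every $j\geq2$ one has $\gamma_j\geq\dfrac{\lambda_1}n+\dfrac1{8\lambda_j}$.
\end{thm}

The third provides the maximizing sequences. Given a continuous function $h:M\to(0,1)$, the local proportion of holes, set
$$
a(h)=\frac{(n-1)(1-h)}{n-1+h},\qquad\mu_2[h]=\inf\Big\{\frac{\int a(h)|du|^2}{\int(1-h)u^2}:\ 0\neq u\in H^1(M),\ \int(1-h)u=0\Big\}.
$$

\begin{thm}\label{holes}
There are domains $\Omega_k$, each the complement of finitely many disjoint closed geodesic balls, such that $\mathbf 1_{\Omega_k}-(1-h)$ is orthogonal to $E_0+E_1$ and
$$
\liminf_{k\to\infty}\mu_2(\Omega_k)\geq\mu_2[h].
$$
If $M=\Sn$ and $h$ is constant, they can be taken centrally symmetric.
\end{thm}

Let $\Omega$ be balanced, and take $Z=\beta W_f$ and $U=X+Z$. Since $\int_\Omega X=0$, we have $v|\overline U|^2=v|\overline Z|^2\leq\int_\Omega|Z|^2$. Therefore
$$
\begin{aligned}
Q(U)&\leq\beta^2\Big(\frac{\lambda_1}n\norm f^2-\norm{dW_f}^2\Big)&&\text{by Theorem \ref{identity} and \eqref{defW}}\\
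&=\beta^2\sum_{j\geq2}\Big(\frac{\lambda_1}n-\gamma_j\Big)\norm{f_j}^2&&\text{by Lemma \ref{corrector}}\\
&\leq-\frac18\norm f_{-1}^2<0&&\text{by Theorem \ref{sign}.}
\end{aligned}
$$
This proves \eqref{mainineq}. For the optimality we apply Theorem \ref{holes} with $h\equiv1-v$. The domains $\Omega_k$ are then balanced and have volume $v$, and $\mu_2[h]=\lambda_1a(1-v)/v=\Lambda(v)$. \qed

\section{Proof of Theorem \ref{identity}}\label{sec_id}

From the definitions of $\beta$ and $\Lambda$, and from $\mathbf 1_K^2=\mathbf 1_K$, we have
\begin{equation}\label{relations}
\Lambda=\frac{n-1}n\beta\lambda_1,\qquad\beta\eps\lambda_1+\Lambda v=\lambda_1,\qquad\beta-1=\frac{\beta v}n,\qquad\norm f^2=\eps v.
\end{equation}
Recall that $|X|^2=1$ and $|dX|^2=\lambda_1$. On $K$ and on $\Omega$, respectively, we write
$$
|dU|^2=|dU-\beta\,dX|^2+2\beta\,dU\cdot dX-\beta^2\lambda_1,\qquad|U|^2=|Z|^2+2\,U\cdot X-1.
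$$
The first terms on the right produce the last two integrals in the statement. Since $\int_\Omega|dU|^2=\norm{dU}^2-\int_K|dU|^2$, what is left equals
\begin{equation}\label{left}
\norm{dU}^2-2\beta\int_KdU\cdot dX+\beta^2\lambda_1\eps-2\Lambda\int_\Omega U\cdot X+\Lambda v.
\end{equation}
Let $m=\int Z\cdot X$, so that $\int dZ\cdot dX=\lambda_1m$. Using $\mathbf 1_K=\eps+f$ and $\mathbf 1_\Omega=v-f$ we find
$$
\begin{aligned}
\norm{dU}^2&=\lambda_1+2\lambda_1m+\norm{dZ}^2,\\
\int_KdU\cdot dX&=\lambda_1\eps+\lambda_1\eps m+\int f\,dZ\cdot dX,\\
\int_\Omega U\cdot X&=v+vm-\int f\,Z\cdot X.
\end{aligned}
$$
Substitute in \eqref{left} and use \eqref{relations}. The terms containing $m$ cancel, and the two integrals containing $f$ add up to $-2\beta L(f,Z)$. The constant term is
$$
\lambda_1-2\beta\lambda_1\eps+\beta^2\lambda_1\eps-\Lambda v=\lambda_1\beta\eps(\beta-1)=\frac{\lambda_1}n\beta^2\norm f^2.
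$$
This is the assertion. \qed

\section{Proof of Theorem \ref{sign}}\label{sec_sign}

Fix $j\geq2$ and write $x=\lambda_j$, $y=x+\ell$, so that $A_j=y-\alpha$. Recall that $\lambda_1/n=\alpha/2$. Let $S=\sum_iw_{ij}/\lambda_i$. Expanding the square in the definition of $\gamma_j$ and using \eqref{moments} gives
\begin{equation}\label{gammaS}
4\Big(\gamma_j-\frac\alpha2\Big)=(y-\alpha)^2S-y.
\end{equation}
The weights $w_{ij}$ sit on three points, so $S$ is determined by the three moments \eqref{moments}. From the formula for the eigenvalues,
$$
\lambda_{j-1}+\lambda_{j+1}=2x+2,\qquad P\doteq\lambda_{j-1}\lambda_{j+1}=(x-\ell)(x+\ell-2).
$$
Thus $\lambda_{j-1},\lambda_j,\lambda_{j+1}$ are the roots of $t^3-(3x+2)t^2+(P+2x^2+2x)t-xP$. Put $t=\lambda_i$, multiply by $w_{ij}/\lambda_i$ and sum over $i$. This yields
$$
xPS=y^2+2\alpha x-(3x+2)y+P+2x^2+2x=x(x-\ell-2+2\alpha).
$$
In other words $S=(y-B)/P$, where $B=2\ell+2-2\alpha$. We insert this in \eqref{gammaS} and note that $P=(y-2\ell)(y-2)$ and $2\ell=n\alpha=n+d$. The cubic and quadratic terms in $y$ cancel:
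$$
4P\Big(\gamma_j-\frac\alpha2\Big)=(y-\alpha)^2(y-B)-y(y-2\ell)(y-2)=\alpha\big[(2d+4-3\alpha)\,y-\alpha B\big].
$$
Since $n\geq2$ we have $2d+4\geq4\alpha$. Since $\alpha\geq1$ we have $y-B\geq x-\ell>0$. So the right-hand side is at least $\alpha^2(y-B)\geq x-\ell$, and
$$
\gamma_j-\frac\alpha2\geq\frac1{4(x+\ell-2)}\geq\frac1{8x}.
$$
\qed

\section{Proof of Theorem \ref{holes}}\label{sec_holes}

The construction is the coated sphere assemblage of \cite{HS}. In this section constants may also depend on $h$.

\subsection{First step: the domains}
By Vitali's covering theorem, for each $k$ there are finitely many disjoint closed balls $B_i=\overline{B(p_i,r_i)}$, with $r_i<1/k$, which cover $M$ up to a set of volume at most $1/k$. Fix a closed ball $\mathcal B$ centered at $0$ in $E_0+E_1$, so small that the values of $h+\varphi$, $\varphi\in\mathcal B$, stay in a compact subinterval of $(0,1)$. For $\varphi\in\mathcal B$ define
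$$
K_k(\varphi)=\bigcup_i\overline{B(p_i,t_ir_i)},\qquad t_i^n=(h+\varphi)(p_i).
$$
For every continuous $\psi$ we have $\int_{K_k(\varphi)}\psi\to\int(h+\varphi)\psi$, uniformly in $\varphi\in\mathcal B$. Hence the continuous maps
$$
\varphi\mapsto(\Pi_0+\Pi_1)\big(h+\varphi-\mathbf 1_{K_k(\varphi)}\big)
$$
tend to $0$ uniformly on $\mathcal B$. By Brouwer's theorem they have fixed points $\varphi_k$ for large $k$, and $\varphi_k\to0$. The smooth connected sets $\Omega_k=M\setminus K_k(\varphi_k)$ satisfy the required orthogonality, and $\mathbf 1_{\Omega_k}\to1-h$ weakly-$*$ in $L^\infty$. If $M=\Sn$ and $h$ is constant, we choose a centrally symmetric family of balls and use constant $\varphi$ only.

\subsection{Second step: compactness}
Pass to a subsequence along which $\mu_2(\Omega_k)$ tends to its lower limit, which we may assume finite. Let $u_k$ be associated eigenfunctions, of unit norm in $L^2(\Omega_k)$. Let $S_i=B_i\cap\Omega_k$ be the shells. After rescaling they are uniformly bi-Lipschitz to a fixed Euclidean shell. So, by the Poincar\'e inequality, $u_k$ extends to each $B_i$ with
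$$
\int_{B_i}|du_k|^2\leq C\int_{S_i}|du_k|^2,\qquad\int_{B_i}u_k^2\leq C\int_{S_i}\big(u_k^2+r_i^2|du_k|^2\big).
$$
Along a further subsequence $u_k\to u$ weakly in $H^1(M)$ and strongly in $L^2(M)$. Then $\int(1-h)u^2=1$ and $\int(1-h)u=0$. It remains to prove that
\begin{equation}\label{lsc}
\liminf_k\int_{\Omega_k}|du_k|^2\geq\int a(h)|du|^2.
\end{equation}

\subsection{Third step: the energy of a shell}
In $\R^n$ let $B=\{|y|<r\}$ and $S=\{tr<|y|<r\}$, and let $e$ be a vector. The function
$$
\psi(y)=\frac{e\cdot y}{1-t^n}\Big(1+\frac{t^nr^n}{(n-1)|y|^n}\Big)
$$
is harmonic in $S$. Its radial derivative is $0$ on $|y|=tr$ and $e\cdot y/r$ on $|y|=r$. By Green's formula, for $w\in H^1(B)$,
$$
\int_S\nabla\psi\cdot\nabla w=\int_Be\cdot\nabla w,\qquad\int_S|\nabla\psi|^2=\frac{|e|^2|B|}{a(t^n)}.
$$
Since $|\nabla w|^2\geq2\nabla\psi\cdot\nabla w-|\nabla\psi|^2$, we get
$$
\int_S|\nabla w|^2\geq\int_B\Big(2e\cdot\nabla w-\frac{|e|^2}{a(t^n)}\Big).
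$$
Let $F$ be a smooth vector field on $M$. We apply this inequality to $u_k$ in normal coordinates at $p_i$, with $e=F(p_i)$, and sum over $i$. The functions $u_k$ are bounded in $H^1(M)$, so the errors due to the metric, to the oscillation of $F$ and $h$ on $B_i$, to $\varphi_k$, and to the uncovered set all tend to zero. Hence
$$
\liminf_k\int_{\Omega_k}|du_k|^2\geq\int\Big(2\,du(F)-\frac{|F|^2}{a(h)}\Big).
$$
Taking the supremum over $F$ gives \eqref{lsc}. \qed

\section{Proof of Theorem \ref{projective}}\label{sec_proj}

We no longer assume that $\Omega$ is balanced. Write $f=f_1+f'$ with $f'\perp E_0+E_1$, and set
$$
W=W_{f'},\qquad Y=\Pi_1(f_1X),\qquad s=\norm{f'}_{-1}^2,\qquad c_1=\frac{(n-2)\alpha}2\,w_{11}\geq0.
$$
The components of $Y$ are first eigenfunctions of $M$. Adding a multiple of $Y$ to the test map therefore costs very little when $\eps$ is small, and it exploits the splitting of $\lambda_1$ caused by $f_1$. The next estimate holds on every $M$.

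\begin{prop}\label{unbalanced}
There are $\eps_1,C_1>0$, depending only on $M$, such that for $\eps\leq\eps_1$ and $t\geq0$ the map $U=X+\beta W-tY$ satisfies
$$
Q(U)\leq\big(C_1-c_1t+C_1\eps t^2\big)\norm{f_1}^2-\frac s{16}.
$$
\end{prop}

\begin{proof}
Let $Z=\beta W-tY$. By Theorem \ref{identity}, Lemma \ref{corrector}, Theorem \ref{sign} and $1\leq\beta\leq2$,
\begin{equation}\label{first}
Q(U)\leq(C-c_1t)\norm{f_1}^2-\frac s8+\Big(\lambda_1t^2\norm Y^2-\Lambda\int_\Omega|Z|^2\Big)+\Lambda v|\overline U|^2.
\end{equation}
Since $\int W\cdot Y=0$,
$$
\int_\Omega|Z|^2\geq t^2\int_\Omega|Y|^2-2\beta t\int_\Omega W\cdot Y=t^2\norm Y^2-t^2\int_K|Y|^2+2\beta t\int_KW\cdot Y.
$$
We have $\sup|Y|\leq C\norm{f_1}$, $\norm W^2\leq Cs$ and $0\leq\lambda_1-\Lambda\leq\lambda_1\eps$. So the term in parentheses in \eqref{first} is at most
$$
C\eps t^2\norm{f_1}^2+Ct\norm{f_1}\sqrt{\eps s}\leq C'\eps t^2\norm{f_1}^2+\frac s{32}.
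$$
Next, $X$ and $Z$ have mean zero on $M$, so $v\overline U=-\int f_1X-\int_KZ$. For $v\geq1/2$ it follows that
$$
\Lambda v|\overline U|^2\leq C\norm{f_1}^2+C\eps\norm Z^2\leq C\norm{f_1}^2+C'\eps\big(s+t^2\norm{f_1}^2\big).
$$
It is now enough to choose $\eps_1\leq1/2$ with $C'\eps_1\leq1/32$.
\end{proof}

For the spaces in Theorem \ref{projective} we have $n\geq3$ and $\alpha<2$. Thus $c_1>0$ by Lemma \ref{products}. Take $t=3C_1/c_1$. If $\eps\leq\min\{\eps_1,t^{-2}\}$, then
$$
Q(U)\leq-C_1\norm{f_1}^2-\frac s{16}<0,
$$
because $f\neq0$. By \eqref{test}, $\mu_2(\Omega)<\Lambda(v)$. On the other hand $\mathcal M(v)\geq\Lambda(v)$ by Theorem \ref{main}. \qed

\section{Proof of Theorem \ref{sphere}}\label{sec_sphere}

\subsection{The upper bound}
Apply Proposition \ref{unbalanced} with $t=0$. We have $\norm{f_1}\leq C\eps$ and $\norm W^2\leq C\norm f^2\leq C\eps$. Hence $\frac12\leq\int_\Omega|U-\overline U|^2\leq2$ when $\eps$ is small. By \eqref{test}, every open set of volume $1-\eps$ satisfies
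\begin{equation}\label{upper}
\mu_2(\Omega)\leq\Lambda(1-\eps)+C\eps^2-\frac1{32}\norm f_{-1}^2.
\end{equation}
This contains the upper bound in $i)$.

\subsection{The lower bound}
Let $z=x_{n+1}$ and $p=z^2-\frac1{n+1}\in E_2$. Consider
$$
h=\eps+\eta z+\tau p
$$
for $(\eps,\eta,\tau)$ near the origin. The eigenvalue problem defining $\mu_2[h]$ makes sense for small $h$ of either sign, and it is invariant under $O(n)$. The eigenvalue $n$ of the sphere splits into $\mu_\parallel$, with an eigenfunction depending on $z$ only, and $\mu_\perp$, of multiplicity $n$. Each is simple in its symmetry class, hence analytic in $(\eps,\eta,\tau)$; see \cite{Ka}. Both are even in $\eta$, both equal $\Lambda(1-\eps)$ when $\eta=\tau=0$, and $\mu_2[h]=\min\{\mu_\parallel,\mu_\perp\}$. Let $\bar\mu=(\mu_\parallel+n\mu_\perp)/(n+1)$.

In this subsection $\beta=n/(n-1)$, so that $a(h)=1-\beta h+\frac{\beta^2}nh^2+O(h^3)$. We shall use the identity
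\begin{equation}\label{triple}
\int g\,du\cdot dw=\frac{\lambda_u+\lambda_w-\lambda_g}2\int guw
\end{equation}
for eigenfunctions $g,u,w$ of $\Sn$ with eigenvalues $\lambda_g,\lambda_u,\lambda_w$.

\smallskip

{\it Dependence on $\tau$.} At the origin, the $\tau$-derivative of the eigenvalue issuing from $u=\sqrt{n+1}\,x_i$ is $\int p\,(nu^2-\beta|du|^2)=(n+\beta)\int pu^2$. It is positive for $i=n+1$, and its sum over $i$ is zero. So $\partial_\tau(\mu_\parallel-\mu_\perp)\neq0$ at the origin. By the implicit function theorem there is $\tau(\eps,\eta)=O(\eta^2)$ for which $\mu_\parallel=\mu_\perp$. Moreover $\partial_\tau\bar\mu=0$ at $(\eps,0,0)$ for every $\eps$, because $\sum x_i^2$ and $\sum|dx_i|^2$ are constant and $\int p=0$. For $\tau=\tau(\eps,\eta)$ we obtain
\begin{equation}\label{expansion}
\mu_2[h]=\bar\mu=\Lambda(1-\eps)+\kappa(\eps)\eta^2+O(\eta^4),
\end{equation}
where $\kappa(\eps)=\frac12\partial_\eta^2\bar\mu(\eps,0,0)$.

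\smallskip

{\it Dependence on $\eta$.} By \eqref{triple}, the first order coupling of $u\in E_1$ with $w\in E_i$ at the origin is
$$
\int z\,(nuw-\beta\,du\cdot dw)=\Big(n-\frac{\beta\lambda_i}2\Big)\int zuw.
$$
It vanishes unless $i=0$ or $i=2$. On the sphere $w_{01}=\frac1{n+1}$ and $w_{21}=\frac n{n+1}$. Averaging the second order perturbation formula over $u=\sqrt{n+1}\,x_i$ gives
$$
\frac{\kappa(0)}{\norm z^2}=\beta^2-\sum_{i=0,2}w_{i1}\frac{(n-\beta\lambda_i/2)^2}{\lambda_i-n}=\beta^2+\frac n{n+1}-\frac{4n\beta^2}{(n+1)(n+2)}.
$$
This is positive, since $(n+1)(n+2)>4n$.

\smallskip

Now take $\eta=\eps/2$ and $\tau=\tau(\eps,\eta)$. For small $\eps>0$ we have $0<h<1$ and $\int h=\eps$. Theorem \ref{holes} and \eqref{expansion} give $\mathcal M(1-\eps)\geq\mu_2[h]\geq\Lambda(1-\eps)+c\,\eps^2$. This completes the proof of $i)$.

\subsection{The number of holes}
Let $n=2$. The set $K$ has $N$ connected components $K_1,\dots,K_N$. Set $\delta=\sqrt{80\eps}$, and measure diameters in $\R^3$. The following lemma is proved in Appendix \ref{app_long}.

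\begin{lem}\label{long}
If $\eps$ is small enough and some $K_i$ has diameter greater than $4\delta$, then $\mu_2(\Omega)\leq2-5\eps$.
\end{lem}

Since $\Lambda(1-\eps)=2/(1+\eps)\geq2-2\eps$, assertion $ii)$ holds in the case covered by the lemma. Suppose instead that all the diameters are at most $4\delta$. The Green function of $\Sd$ for the normalized measure is $G(x,y)=\log\big(4/|x-y|^2\big)-1$. It is at least $-1$ everywhere, and at least $|\log\eps|-7$ on each $K_i\times K_i$. Therefore
$$
\norm f_{-1}^2=\int_K\int_KG\geq|\log\eps|\sum_i|K_i|^2-7\eps^2\geq\frac{\eps^2|\log\eps|}N-7\eps^2,
$$
and $ii)$ follows from \eqref{upper}. \qed

\appendix
\section{}

\subsection{Proof of Corollary \ref{threshold}}
Let $m$ be the first positive Neumann eigenvalue of the cap of $\Sd$ with area $v$ and radius $R$. Put $c=-\cos R=2v-1$, so that $\Lambda=4/(3-c)$. By Theorem \ref{main} it suffices to show that $m-\Lambda$ has a single zero $v_0\in(\frac12,\frac34)$, where it passes from positive to negative values.

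It is known that $m$ is the lowest eigenvalue with angular dependence $e^{i\theta}$; see \cite[Section 6]{PS}. Write the radial part as $\sin r\,g(\cos r)$ and integrate by parts:
\begin{equation}\label{cap}
2-m=\max_g\ \frac{c(1-c^2)\,g(-c)^2-\int_{-c}^1(1-z^2)^2g'(z)^2\,dz}{\int_{-c}^1(1-z^2)\,g(z)^2\,dz}.
\end{equation}
For $c\leq0$ this gives $m\geq2>\Lambda$. The choice $g=1$ gives
$$
2-m\geq\frac{3c(1-c)}{(1+c)(2-c)},\qquad\text{while}\qquad2-\Lambda=\frac{2(1-c)}{3-c}.
$$
So $m<\Lambda$ whenever $c^2-7c+4<0$, in particular for $0.63\leq c<1$.

Suppose that $m=\Lambda$ for some $c\in(0,0.63)$. Then $m\sin^2R=4(1-c^2)/(3-c)>1$. By Hadamard's formula, $dm/dR$ is a positive multiple of $\sin^{-2}R-m$, so it is negative. Since $\Lambda$ increases with $R$, the function $m-\Lambda$ has negative derivative at each of its zeros. Hence it has exactly one.

Finally let $v=3/4$, that is $c=1/2$, and take $g=10-3z+2z^2$ in \eqref{cap}. The numerator is $45.37\ldots$ and the denominator is $111.73\ldots$, so $2-m>2/5=2-\Lambda$. Thus $v_0<3/4$. \qed

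\subsection{Proof of Lemma \ref{long}}\label{app_long}
We use conformal test functions, as in Hersch's inequality \cite{Her}. The role of the capacity of a hole was observed in \cite{BLMN}.

Let $\zeta$ be the stereographic coordinate vanishing at a point of $K_i$, and let $\sigma:\mathbb C\cup\{\infty\}\to\Sd$ be its inverse. The disk $\{|\zeta|\leq\delta\}$ has diameter at most $4\delta$ in $\R^3$. So it contains a simple arc $\Gamma\subset K_i$ joining $0$ to $\{|\zeta|=\delta\}$. Let $\phi$ be the conformal map from the complement of $\Gamma$ onto the exterior of a disk $D_0$, normalized by $\phi(\zeta)=\zeta+O(1/\zeta)$ at infinity. The radius of $D_0$ is the logarithmic capacity of $\Gamma$, which is at least $\delta/4$. As $\phi$ is univalent in $\{|\zeta|>\delta\}$, the area theorem and its standard consequences \cite[Chapter 1]{Po} give
$$
D_0\subset\{|w|\leq2\delta\},\qquad|\phi(\zeta)-\zeta|\leq\frac{C\delta^2}{|\zeta|}\ \text{ for }|\zeta|\geq2\delta,\qquad|\phi(\zeta)|\leq4\delta\ \text{ for }|\zeta|\leq2\delta.
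$$
For small $\delta$ the normalized area of $\sigma(D_0)$ is at least $\delta^2/20=4\eps$. The map $U=\sigma\circ\phi\circ\zeta:\Omega\to\Sd$ is conformal and injective, and it omits $\sigma(D_0)$. Hence
$$
\int_\Omega|dU|^2=2|U(\Omega)|\leq2(1-4\eps).
$$
The estimates on $\phi$ give $\int_\Omega|U-x|\leq C\delta^2$, so that $|\int_\Omega U|\leq C\eps$. Since $|U|=1$, we get $\int_\Omega|U-\overline U|^2\geq1-\eps-C\eps^2$. For small $\eps$ we conclude that
$$
\mu_2(\Omega)\leq\frac{2(1-4\eps)}{1-\eps-C\eps^2}\leq2-5\eps.
$$
\qed

\end{document}
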